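\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kon}{k_{\rm on}}
\newcommand{\koff}{k_{\rm off}}
\newcommand{\kcat}{k_{\rm cat}}
\newcommand{\lon}{\ell_{\rm on}}
\newcommand{\loff}{\ell_{\rm off}}
\newcommand{\lcat}{\ell_{\rm cat}}
\newcommand{\Et}{E_{\rm tot}}
\newcommand{\Ft}{F_{\rm tot}}
\newcommand{\St}{S_{\rm tot}}
\newcommand{\runin}[1]{\medskip\noindent\textit{\textbf{#1}}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The ERK network at every processivity level]{Network reduction and
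coexistence of bistability and oscillations in the ERK network at every
processivity level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ERK network models the phosphorylation of a protein at two sites by enzymes
that may or may not release their substrate between the two catalytic steps.
When release never happens, the system is globally convergent. Rubinstein,
Mattingly, Berezhkovskii and Shvartsman asked whether bistability and
oscillations survive arbitrarily close to this processive limit. We show that
they do. For every pair of processivity levels there are rate constants and a
compatibility class containing two stable steady states together with a stable
periodic orbit, born in a supercritical Hopf bifurcation. Stable oscillations
occur at every level also in all irreversible versions of the network, and
bistability occurs at every level as soon as one rebinding reaction is kept, as
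conjectured by Conradi, Obatake, Shiu and Tang. The construction has five
positive steady states, so it also disproves the conjectured maximum of three.
In the proof, as in work of Feliu and Kaihnsa, the effect of a dissociation
reaction is cancelled by retuning other parameters. What remains are two small
systems that can be analysed by hand.

\smallskip\noindent
{\bf Keywords:} ERK network, processivity, Hopf bifurcation, bistability,
network reduction.

\smallskip\noindent
{\bf 2020 MSC:} 37N25, 34C23, 92C40, 92C45.
\end{abstract}

\section{Introduction}

Extracellular signal-regulated kinase (ERK) is activated by a kinase $E$, which
phosphorylates it at two sites, and is deactivated by a phosphatase $F$. After
the first catalytic step, each enzyme can either hold on to the substrate and
modify the second site (the processive route) or release it (the distributive
route). Rubinstein et al.\ \cite{RMBS} studied the following mass-action model,
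known as the \emph{full ERK network}, in which the two routes compete:
\begin{equation}\label{eq:ERK}
\begin{gathered}
S_{00}+E \xrightleftharpoons[k_2]{k_1} S_{00}E \xrightarrow{k_3} S_{01}E
 \xrightarrow{\kcat} S_{11}+E,\qquad
S_{01}E \xrightleftharpoons[\kon]{\koff} S_{01}+E,\\
S_{11}+F \xrightleftharpoons[\ell_2]{\ell_1} S_{11}F \xrightarrow{\ell_3} S_{10}F
 \xrightarrow{\lcat} S_{00}+F,\qquad
S_{10}F \xrightleftharpoons[\lon]{\loff} S_{10}+F,\\
S_{10}+E \xrightleftharpoons[m_1]{m_2} S_{10}E \xrightarrow{m_3} S_{11}+E,\qquad
S_{01}+F \xrightleftharpoons[n_2]{n_1} S_{01}F \xrightarrow{n_3} S_{00}+F.
\end{gathered}
\end{equation}
The subscripts of $S$ record which sites are phosphorylated. The
\emph{processivity levels}
\[
p_k=\frac{\kcat}{\kcat+\koff},\qquad p_\ell=\frac{\lcat}{\lcat+\loff}
\]
are the probabilities that the kinase and the phosphatase take the processive
route. The network is bistable for some parameter values and oscillates for
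others \cite{RMBS}. The fully processive network, which corresponds to
$p_k=p_\ell=1$, is globally convergent \cite{CS15}. This contrast led to the
following question \cite{RMBS,CS18}, which is Question~1.1 of both \cite{OSTT}
and \cite{COST}:
\begin{center}
\emph{Is the ERK network bistable and oscillatory for all processivity levels
close to $1$?}
\end{center}

Oscillations were seen in simulations for $p_k,p_\ell\approx0.97$ \cite{RMBS}.
Obatake, Shiu, Tang and Torres \cite{OSTT} studied the networks obtained by
deleting some of the reactions labelled $k_2,\ell_2,m_1,n_2,\kon,\lon$. They
showed that bistability depends on keeping one of the two \emph{rebinding
reactions} $\kon,\lon$. They also found a Hopf bifurcation in the \emph{reduced
ERK network}, which lacks these six reactions and the intermediates
$S_{10}E,S_{01}F$.

The closest earlier work is by Conradi, Obatake, Shiu and Tang \cite{COST}.
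For the \emph{minimally bistable subnetwork}, which keeps only $\kon$ among the
six reactions, they proved multistationarity at all levels. They verified
bistability at finitely many levels and conjectured it for all
\cite[Section~4]{COST}. For the reduced network they found Hopf bifurcations at
levels arbitrarily close to $1$, and examined the oscillations numerically.
They further asked whether bistability and Hopf bifurcations can coexist. This
is tied to the number of positive steady states, conjectured to be at most
three for the minimally bistable subnetwork \cite[Conjecture~6.2]{COST} and for
the full network \cite{OSTT}; see also the survey \cite{FS}.

We settle these questions in Theorem~\ref{thm:main}. The outcome depends only
on the number $w$ of rebinding reactions, and is the same at \emph{every}
$(p_k,p_\ell)\in(0,1)^2$:
\begin{center}\small
\begin{tabular}{lcccc}
\toprule
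 & stable & max.\ number of & max.\ number of & bistability and simple\\
 & oscillations & steady states & stable ones & Hopf point in one class\\
\midrule
$w=0$ (e.g.\ fully irreversible) & yes & 1 & 1 & no\\
$w=1$ (e.g.\ minimally bistable) & yes & 3 & 2 & no\\
$w=2$ (e.g.\ full network) & yes & 5 & 3 & yes\\
\bottomrule
\end{tabular}
\end{center}
The reduced network also has stable oscillations at every level. Thus the
question above has a positive answer, and the two conjectures on the minimally
bistable subnetwork hold, while the conjecture on the full network is false.
For comparison, the sequential and distributive dual phosphorylation cycle has
no Hopf bifurcation under mass action \cite{Vassena}.

The obstacle is that stability has to be decided in dimension nine for a
continuum of prescribed ratios between rate constants. Our way around it, a singular
limit, has a parallel in work of Feliu and Kaihnsa \cite{FK}. They showed that, for certain motifs, the
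contribution of a dissociation reaction to the characteristic polynomial can be
absorbed into the other parameters, and they used this to exclude Hopf
bifurcations in dual phosphorylation networks with three intermediates. A
processivity level is a measure of the strength of a dissociation reaction, so
it is natural to try to absorb it as well. We do so for all six dissociation
reactions of \eqref{eq:ERK} at once (Theorem~\ref{thm:red}).

The other ingredients are classical. We work with saturated enzymes, as in
\cite{GK}, and eliminate short-lived species, as in \cite{FW,Banaji,HR}. The
oscillations arise from a slow feedback acting near a cusp; see \cite{BDK} for
this mechanism and \cite{BE} for singular Hopf bifurcations. The upper bounds
come from a theorem of Wang and Sontag \cite{WS}. No step uses a computer.

Section~\ref{sec:back} fixes the notation and collects the tools on steady
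states and bifurcations. Section~\ref{sec:red} states the reduction, and
Section~\ref{sec:main} applies it to prove the main theorem. The proof of the
reduction is given last, in Section~\ref{sec:proof}.

\section{Background}\label{sec:back}

We first write down the equations and parametrize their steady states. We then
give two lemmas on systems with one slow variable.

\subsection{ERK networks}
An \emph{ERK network} is any of the $64$ networks obtained from \eqref{eq:ERK}
by deleting a subset of the reactions $k_2,\ell_2,m_1,n_2,\kon,\lon$. A deleted
reaction has rate constant $0$, and all other rate constants are positive.
Concentrations are denoted as follows:
\[
\begin{array}{cccccccccccc}
E&F&S_{00}&S_{01}&S_{10}&S_{11}&S_{00}E&S_{01}E&S_{10}E&S_{11}F&S_{10}F&S_{01}F\\ \hline
e&f&a&b&c&d&A&B&C&D&G&H
\end{array}
\]
In terms of the net binding rates
\begin{align*}
v_A&=k_1ae-k_2A,& v_B&=\kon be-\koff B,& v_C&=m_2ce-m_1C,\\
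v_D&=\ell_1df-\ell_2D,& v_G&=\lon cf-\loff G,& v_H&=n_1bf-n_2H,
\end{align*}
the mass-action system is
\begin{equation}\label{eq:ODE}
\begin{aligned}
\dot a&=-v_A+\lcat G+n_3H,&\qquad \dot d&=-v_D+\kcat B+m_3C,\\
\dot b&=-v_B-v_H,& \dot c&=-v_G-v_C,\\
\dot A&=v_A-k_3A,& \dot D&=v_D-\ell_3D,\\
\dot B&=v_B+k_3A-\kcat B,& \dot G&=v_G+\ell_3D-\lcat G,\\
\dot C&=v_C-m_3C,& \dot H&=v_H-n_3H,\\
\dot e&=-\dot A-\dot B-\dot C,& \dot f&=-\dot D-\dot G-\dot H.
\end{aligned}
\end{equation}
A \emph{compatibility class} is the nine-dimensional polytope of nonnegative
points with given positive totals
\begin{gather*}
\Et=e+A+B+C,\qquad \Ft=f+D+G+H,\\
\St=a+b+c+d+A+B+C+D+G+H.
\end{gather*}
Eigenvalues and stability always refer to the restriction to a class. A steady
state is \emph{stable} if all its eigenvalues have negative real part, and
\emph{nondegenerate} if none is zero. We put
\begin{equation}\label{eq:y}
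2\tau=\St-\Et-\Ft,\qquad y=a+b+H-e-C-\tau .
\end{equation}
Then
\begin{equation}\label{eq:ydot}
c+d+C-f-H=\tau-y,\qquad \dot y=\lcat G-\kcat B.
\end{equation}

The \emph{dissociation vector} of a choice of rate constants is
\[
\rho=(r,s,\rho_A,\rho_C,\rho_D,\rho_H)=
\Big(\frac{\koff}{\kcat},\frac{\loff}{\lcat},\frac{k_2}{k_3},\frac{m_1}{m_3},
\frac{\ell_2}{\ell_3},\frac{n_2}{n_3}\Big).
\]
For a given network, $\rho$ ranges over all nonnegative vectors whose zero
entries are exactly those belonging to deleted reactions. Since $p_k=1/(1+r)$
and $p_\ell=1/(1+s)$, prescribing $\rho$ prescribes the processivity levels.

In the reduced ERK network all six reactions are deleted, and the last line of
\eqref{eq:ERK} is replaced by $S_{10}+E\xrightarrow{m}S_{11}+E$ and
$S_{01}+F\xrightarrow{n}S_{00}+F$. Equations \eqref{eq:y} and \eqref{eq:ydot}
hold for it with $C$ and $H$ omitted.

\subsection{Steady states}
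Define
\[
\kappa_A=\frac{k_1}{1+\rho_A},\quad \kappa_C=\frac{m_2}{1+\rho_C},\quad
\kappa_D=\frac{\ell_1}{1+\rho_D},\quad \kappa_H=\frac{n_1}{1+\rho_H}.
\]
The functions $a,b,c,d,A,C,D,H,y$ are coordinates on a class, so steady states
are the common zeros of their nine time derivatives. Fix $e,f>0$ and
$j=\kcat B$. The nine equations are linear in the other nine concentrations,
and have the unique solution (compare \cite{OSTT,COST})
\begin{equation}\label{eq:param}
\begin{aligned}
b&=\frac{rj}{\kon e+\kappa_Hf},& H&=\frac{\kappa_Hbf}{n_3},&
A&=\frac{j+\kappa_Hbf}{k_3},& a&=\frac{k_3A}{\kappa_Ae},&\quad G&=\frac j{\lcat},\\
c&=\frac{sj}{\kappa_Ce+\lon f},& C&=\frac{\kappa_Cce}{m_3},&
D&=\frac{j+\kappa_Cce}{\ell_3},& d&=\frac{\ell_3D}{\kappa_Df}.
\end{aligned}
\end{equation}
In particular, \emph{a real steady state with $e,f,B>0$ is positive}. The same
holds for the reduced network, with $\kappa_C=m$, $\kappa_H=n$ and $C,H$
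omitted.

We will use the bound of Wang and Sontag for the sequential distributive
$N$-site cycle. The steady states of that cycle are the solutions of
\eqref{eq:WS} below \cite[Eq.~(7) and Lemma~1]{WS}. Every triple of polynomials
as in the statement occurs, because the Michaelis constants and the ratios of
catalytic constants can be chosen freely.

\begin{proposition}[{\cite[Theorem 3]{WS}}]\label{prop:WS}
Let $\varphi_0(u)$, $\varphi_1(u)$ and $\varphi_2(u)/u$ be polynomials of
degrees $N$, $N-1$ and $N-1$, all of whose coefficients are positive, with
$\varphi_0(0)=1$. For positive totals, the system
\begin{equation}\label{eq:WS}
\Et=e(1+\theta\varphi_1),\qquad \Ft=f(1+\theta\varphi_2),\qquad
\St=\theta(\varphi_0+e\varphi_1+f\varphi_2),
\end{equation}
with $\varphi_i$ evaluated at $u=e/f$, has at most $2N-1$ positive solutions
$(e,f,\theta)$.
\end{proposition}

\subsection{Hopf bifurcations and slow variables}
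A \emph{simple Hopf point} is a steady state with one simple pair of nonzero
imaginary eigenvalues and all other eigenvalues in the open left half-plane. We
speak of a \emph{supercritical Hopf bifurcation} if, in addition, the pair
crosses to the right with nonzero speed as the parameter increases, and the
first Lyapunov coefficient is negative. The steady state is then stable just
before the bifurcation, and a small hyperbolic attracting periodic orbit exists
just after it. These conditions persist under $C^5$-small perturbations of the
family, and can be checked on any locally invariant manifold whose normal
eigenvalues have negative real part \cite[Chapters 3 and 5]{Kuz}.

Consider a smooth system
\begin{equation}\label{eq:sf}
\dot x=P(x,y,\tau,\eps),\qquad \dot y=\eps R(x,y,\tau),\qquad x\in\R^4,\ y\in\R.
\end{equation}
The zero set of $P(\cdot,\cdot,\tau,0)$ is the \emph{critical curve}, and $g$
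denotes the restriction of $R$ to it. Fix a point $(x_0,y_0)$ of the critical
curve for $\tau=\tau_0$ at which $g=0$, and let $J$ be the value of $D_xP$ at
$(x_0,y_0,\tau_0,0)$. A matrix is \emph{Hurwitz} if all its eigenvalues have
negative real part. The next two lemmas are standard in substance.

\begin{lemma}\label{lem:hyp}
Assume that $J$ is Hurwitz and that $g'=dg/dy\ne0$ at $(x_0,y_0)$. For $\tau$
near $\tau_0$ and small $\eps>0$, system \eqref{eq:sf} has a hyperbolic steady
state that tends to $(x_0,y_0)$ as $(\tau,\eps)\to(\tau_0,0)$. It is stable if
$g'<0$, and has exactly one unstable eigenvalue if $g'>0$.
\end{lemma}

\begin{proof}
By the Schur complement formula, the Jacobian determinant of $(P,R)$ at the
base point is $g'\det J\neq0$. The implicit function theorem gives the steady
state. Four of its eigenvalues are close to those of $J$, and the product of
all five is $\eps(g'\det J+o(1))$. Hence the fifth is $\eps(g'+o(1))$.
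\end{proof}

\begin{lemma}\label{lem:hopf}
Let $y_0=0$, write $\tau=\tau_0+\mu$, and assume the following.
\begin{itemize}
\item[(H1)] Zero is a simple eigenvalue of $J$, and the other three have
negative real part.
\item[(H2)] The critical curve contains smooth arcs
$(\hat x(\omega,\mu),\hat y(\omega,\mu))$ with $\hat x(0,0)=x_0$ along which,
for some $K_1,K_2,K_3>0$,
\[
\hat y=K_1\mu\omega-K_2\omega^3+O\big(|\omega|(|\mu|+\omega^2)^2\big),\qquad
g=K_3\omega+O\big(|\omega|(|\mu|+\omega^2)\big).
\]
\item[(H3)] With $\nu=\partial_\omega\hat x(0,0)$, some row vector $\lambda$
satisfies $\lambda J=0$, $\lambda\nu>0$ and $\lambda\,\partial_yP<0$ at the
base point.
\end{itemize}
Then for every small $\eps>0$, system \eqref{eq:sf} undergoes a supercritical
Hopf bifurcation in $\tau$. As $\eps\to0$, the bifurcation value tends to
$\tau_0$ and the Hopf point tends to $(x_0,0)$.
\end{lemma}

\begin{proof}
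Since $\partial_\omega\hat y(0,0)=0$, we have $J\nu=0$. By (H1), the centre
subspace at the base point is two-dimensional, and $q=\lambda(x-x_0)/(\lambda\nu)$
and $y$ are coordinates on it. As $\lambda J=0$, the linearized equation for
$q$ at $\mu=\eps=0$ is $\dot q=-\Lambda y$, where
$\Lambda=-\lambda\,\partial_yP/(\lambda\nu)>0$.

Take a centre manifold, depending on $(\mu,\eps)$, of sufficiently high finite
smoothness. For $\eps=0$ the arcs in (H2) consist of steady states, so they lie
on it near the base point. Along them $\partial_\omega q(0,0)=1$. Inverting
$\omega\mapsto q(\hat x(\omega,\mu))$, we may therefore use $(\omega,y)$ as
coordinates on the centre manifold. For $\eps=0$, $\dot\omega$ vanishes on
$y=\hat y(\omega,\mu)$, and Hadamard's lemma gives
\[
\dot\omega=-(y-\hat y)\,h_1+\eps h_2,\qquad
\dot y=\eps\big(g+(y-\hat y)h_3+\eps h_4\big).
\]
Here the $h_i$ are functions of $(\omega,y,\mu,\eps)$, as smooth as we wish,
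and $h_1(0)=\Lambda$. Substitute $\eps=\eta^4$, $\omega=\eta\bar\omega$,
$y=\eta^3\bar y$, $\mu=\eta^2\bar\mu$, and use the time $\eta^2t$. By (H2),
\[
\bar\omega'=\Lambda\big(K_1\bar\mu\,\bar\omega-K_2\bar\omega^3-\bar y\big)+O(\eta),
\qquad \bar y'=K_3\bar\omega+O(\eta),
\]
where the remainders are $O(\eta)$ in $C^5$ on bounded sets of
$(\bar\omega,\bar y,\bar\mu)$.

For $\eta=0$ this is van der Pol's equation. At the origin the trace is
$\Lambda K_1\bar\mu$ and the determinant is $\Lambda K_3>0$. The only nonlinear
term is $-\Lambda K_2\bar\omega^3$, so the first Lyapunov coefficient is a
positive multiple of $-\Lambda K_2$. There is thus a supercritical Hopf
bifurcation at $\bar\mu=0$, and it persists for small $\eta>0$. The three
normal eigenvalues have negative real part by (H1).
\end{proof}

\section{Compensating for dissociation reactions}\label{sec:red}

Feliu and Kaihnsa consider a motif $X_1+X_2\rightleftharpoons X_3\to\cdots$
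inside a larger network. Under assumptions (A1)--(A5) of
\cite[Theorem~3.4]{FK}, they give an explicit change of parameters that removes
the dissociation of $X_3$ and keeps the characteristic polynomial at a steady
state. Stability questions can then be studied in the smaller network.

Their theorem does not apply to \eqref{eq:ERK}. Each enzyme is consumed and
released by several reactions, against (A4) and (A5). Moreover, we have to
control several steady states at once, as well as a Lyapunov coefficient, which
one characteristic polynomial cannot do. We too use an
explicit compensation, but ask it to hold only in a limit. In exchange it
applies to the vector field itself.

Fix a dissociation vector $\rho$. We use two families of rate constants and
totals, depending on $\eps,\delta>0$ and $\tau\in\R$. In both,
\begin{equation}\label{eq:common}
\begin{gathered}
\kcat=\lcat=\eps,\qquad \koff=r\eps,\qquad \loff=s\eps,\qquad m_3=n_3=1/\delta,\\
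k_2=\rho_Ak_3,\qquad \ell_2=\rho_D\ell_3,\qquad m_1=\rho_Cm_3,\qquad n_2=\rho_Hn_3,\\
m_2=(1+\rho_C)s\beta_1,\qquad n_1=(1+\rho_H)r\alpha_2,\qquad \St=\Et+\Ft+2\tau .
\end{gathered}
\end{equation}
So the dissociation vector is exactly $\rho$. The remaining values are:
\begin{center}
\begin{tabular}{lll}
\toprule
 & Family I & Family II\\
\midrule
$k_1,\ \ell_1$ & $(1+\rho_A)/\delta,\ \ (1+\rho_D)/\delta$
 & $(1+\rho_A)(1+r),\ \ (1+\rho_D)(1+s)$\\
$k_3,\ \ell_3$ & $r/\gamma,\ \ s/\gamma$ & $1/\delta,\ \ 1/\delta$\\
$\kon,\ \lon$ & $r\alpha_1,\ \ s\beta_2$ & $\delta$ if present, $0$ if deleted\\
$\alpha_2,\ \beta_1$ & positive constants & $1/2,\ \ 1/2$\\
$\Et,\ \Ft$ & $1/\eps+\gamma/r+\chi,\ \ 1/\eps+\gamma/s$ & $1/\eps,\ \ 1/\eps$\\
\bottomrule
\end{tabular}
\end{center}
In Family I, $\gamma>0$ and $\chi\in\R$ are constants, and
$\alpha_1,\beta_2\ge0$ vanish exactly when the corresponding rebinding reaction
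is deleted. For the reduced network we use Family II with $\rho_A=\rho_D=0$,
$m=s/2$ and $n=r/2$.

\runin{The limit system of Family I.}
The variables are $x=(b,c,U,V)$ and $y$. With $z_+=\max(z,0)$, set
\begin{equation}\label{eq:plus}
e=(b-\tau-y)_+,\quad a=(\tau+y-b)_+,\quad f=(c-\tau+y)_+,\quad d=(\tau-y-c)_+,
\end{equation}
and $\Phi=U+e-a-\chi$, $\Psi=V+f-d$. The system is
\begin{equation}\label{eq:I}\tag{$\Sigma_{\rm I}$}
\begin{aligned}
\dot b&=r\big(1-\eps\Phi-b(\alpha_1e+\alpha_2f)\big),&
\dot U&=r\big(\alpha_2bf-(U-a)/\gamma\big)-\eps\Psi,\\
\dot c&=s\big(1-\eps\Psi-c(\beta_1e+\beta_2f)\big),&
\dot V&=s\big(\beta_1ce-(V-d)/\gamma\big)-\eps\Phi,\\
\dot y&=\eps(\Phi-\Psi).
\end{aligned}
\end{equation}
Its domain is the complement of the hyperplanes $b=\tau+y$ and $c=\tau-y$, where
it is smooth. A steady state is \emph{feasible} if $b,c>0$ and $\eps\Phi<1$.

\runin{The limit system of Family II.}
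The variables are $x=(e,b,f,c)$ and $y$. With $a=\tau+y+e-b$ and
$d=\tau-y+f-c$, the system is
\begin{equation}\label{eq:II}\tag{$\Sigma_{\rm II}$}
\begin{aligned}
\dot e&=(1+r)(1-\eps e-ae),&\qquad \dot b&=r(1-\eps e-bf/2),\\
\dot f&=(1+s)(1-\eps f-df),& \dot c&=s(1-\eps f-ce/2),\\
\dot y&=\eps(e-f).
\end{aligned}
\end{equation}
A steady state is \emph{feasible} if $e,f>0$ and $\eps e<1$.

\smallskip
Both systems have the form \eqref{eq:sf}, and neither involves
$\rho_A,\rho_C,\rho_D,\rho_H$. At $\eps=0$, the numbers $r$ and $s$ only
multiply the components of $P$ by positive constants. So the critical curve and
the function $g$ do not depend on $\rho$ at all.

\begin{theorem}\label{thm:red}
Fix one of the two families and all its parameters except $\delta$ and $\tau$.
\begin{itemize}
\item[(i)] Suppose that the limit system has a feasible hyperbolic steady state
for $\tau=\tau_0$. Then for $(\tau,\delta)$ near $(\tau_0,0)$ with $\delta>0$,
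the mass-action system has a positive hyperbolic steady state with the same
number of unstable eigenvalues. Its coordinates $b,c$ converge to those of the
given one as $(\tau,\delta)\to(\tau_0,0)$.
\item[(ii)] Suppose that the limit system undergoes a supercritical Hopf
bifurcation in $\tau$ at a feasible steady state. Then for small $\delta>0$ so
does the mass-action system, at a positive steady state. The bifurcation value
and the coordinates $b,c$ converge to the given ones as $\delta\to0$.
\end{itemize}
For Family II, this holds for the reduced ERK network as well.
\end{theorem}

The proof is postponed to Section~\ref{sec:proof}. Note that varying $\tau$
changes $\St$ and nothing else. The conditions $\eps\Phi<1$ and $\eps e<1$ hold
near any fixed point of the domain once $\eps$ is small, which gives the form
in which the theorem is used.

\begin{corollary}\label{cor:lift}
Take finitely many zeros of $g$ for the same $\tau_0$, with $b,c>0$ in the case
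of \eqref{eq:I} and $e,f>0$ in the case of \eqref{eq:II}. Assume that each
satisfies the hypotheses of Lemma~\ref{lem:hyp} or Lemma~\ref{lem:hopf}, and
that at most one is of the second kind. If first $\eps$ and then $\delta$ are
chosen small, the mass-action system has all the corresponding positive
hyperbolic steady states for $\tau$ in an open interval. If there is a zero of
the second kind, this interval can be chosen to contain the corresponding
supercritical Hopf bifurcation.
\end{corollary}

\section{ERK networks at prescribed processivity levels}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\N$ be an ERK network with $w\in\{0,1,2\}$ rebinding reactions, and let
$\rho$ be any dissociation vector of $\N$. Each of the following occurs for some
totals and some rate constants with dissociation vector $\rho$.
\begin{itemize}
\item[(a)] A positive steady state undergoes a supercritical Hopf bifurcation as
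$\St$ increases, and so there is a hyperbolic attracting positive periodic
orbit. This also holds for the reduced ERK network, for all $r,s>0$.
\item[(b)] The class contains exactly $2w+1$ positive steady states, and $w+1$ of
them are stable.
\item[(c)] If $w=2$: a bifurcation as in (a) takes place while the class contains
two other stable positive steady states. Just after it, these two coexist with
the attracting periodic orbit.
\end{itemize}
Conversely, for arbitrary rate constants, a class of $\N$ contains at most
$2w+1$ positive steady states, of which at most $w+1$ are stable or simple Hopf
points. In particular, (c) is impossible for $w\le1$.
\end{theorem}

We prove the converse first. Part (a) then comes from Family II, and parts (b)
and (c) from Family I. Whenever $e,f>0$ we write
\[
\sigma=e+f,\qquad \omega=\frac{e-f}{e+f}\in(-1,1).
\]

\subsection{Upper bounds}\label{sec:upper}
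Put $u=e/f$ and
\[
p=\frac{\kappa_H}{\kon u+\kappa_H},\qquad q=\frac{\kappa_Cu}{\kappa_Cu+\lon}.
\]
If $\kon=0$ then $p=1$, and if $\lon=0$ then $q=1$. Let $W(u)$ be the product of
those of the two denominators whose rebinding constant is nonzero. It has degree
$w$ and positive coefficients, and $pW$, $qW$ are polynomials of degree at most
$w$ with nonnegative coefficients. By \eqref{eq:param}, at a positive steady
state,
\[
A+B+C=\frac{jQ_E}{W},\qquad D+G+H=\frac{jQ_F}{W},\qquad a+b+c+d=\frac{jQ_S}{eW},
\]
where
\begin{gather*}
Q_E=W\Big(\frac1{\kcat}+\frac{1+rp}{k_3}+\frac{sq}{m_3}\Big),\qquad
Q_F=W\Big(\frac1{\lcat}+\frac{1+sq}{\ell_3}+\frac{rp}{n_3}\Big),\\
Q_S=W\Big(\frac{1+rp}{\kappa_A}+\frac{rup}{\kappa_H}+\frac{sq}{\kappa_C}
+\frac{u(1+sq)}{\kappa_D}\Big).
\end{gather*}
These are polynomials in $u$ of degrees $w$, $w$ and $w+1$, with all
coefficients positive. Set $\theta=jQ_S(0)/(eW)$ and
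$(\varphi_0,\varphi_1,\varphi_2)=(Q_S,Q_E,uQ_F)/Q_S(0)$. The conservation laws
become \eqref{eq:WS} with $N=w+1$. As $(e,f,\theta)$ determines the steady
state, Proposition~\ref{prop:WS} gives the bound $2w+1$.

Next, a class has no boundary steady states. Indeed, if $e=0$ at a steady state,
then $\dot A=\dot C=\dot B=0$ gives $A=C=B=0$, so $\Et=0$. Likewise $f>0$. Then
\eqref{eq:param} applies, and $j>0$ because $\St>0$.

A class is compact, convex and forward invariant. Hence the negative of the
vector field has Brouwer degree $1$ on it (see \cite{CFMW}). That is, if all
steady states in the class are nondegenerate, with Jacobian matrices
$\mathcal J_i$, then
\begin{equation}\label{eq:deg}
\sum_i\operatorname{sign}\det(-\mathcal J_i)=1 .
\end{equation}
Stable steady states and simple Hopf points have sign $+1$. Suppose that a class
contains $w+2$ of them. They persist, with their sign, when the totals are
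perturbed. By the unique solvability in \eqref{eq:param}, the nine steady state
equations have rank nine at every positive steady state. So the nondegenerate
steady states are exactly the regular points of the map
$(e,f,j)\mapsto(\Et,\Ft,\St)$. By Sard's theorem, we can perturb the totals so
that all steady states are nondegenerate. Then \eqref{eq:deg} gives at least
$w+1$ steady states of sign $-1$, and hence at least $2w+3$ in all. This
contradiction proves the converse part of Theorem~\ref{thm:main}.

\subsection{Oscillations in all networks}\label{sec:osc}
We apply Lemma~\ref{lem:hopf} to \eqref{eq:II}.

\runin{The critical curve.}
It is given by $ae=df=1$ and $bf=ce=2$. Thus
$a+b+c+d=3\sigma/(ef)=12/(\sigma(1-\omega^2))$. Using
$a+b+c+d=\sigma+2\tau$ and $2y=(a+b-e)-(c+d-f)$, we find
\[
\sigma(\sigma+2\tau)=\frac{12}{1-\omega^2},\qquad y=\frac{\omega(\tau-\sigma)}3,
\qquad g=\omega\sigma .
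\]
Take $\tau_0=2$ and $\omega=0$, so that $x_0=(e,b,f,c)=(1,2,1,2)$ and $a=d=1$.
For $\tau=2+\mu$, the first equation gives
$\sigma=2-\frac12\mu+\frac32\omega^2+O((|\mu|+\omega^2)^2)$. So (H2) holds with
$K_1=K_2=\frac12$ and $K_3=2$, and $\nu=(1,2,-1,-2)^\top$.

\runin{The Jacobian matrix.}
At the base point,
\[
J=\diag(1+r,\,r,\,1+s,\,s)
\begin{bmatrix}-2&1&0&0\\0&-\frac12&-1&0\\0&0&-2&1\\-1&0&0&-\frac12\end{bmatrix},
\qquad \partial_yP=\begin{bmatrix}-(1+r)\\0\\1+s\\0\end{bmatrix}.
\]
The characteristic polynomial of $J$ is $\pi(z)-\pi(0)$, where
\[
\pi(z)=(z+2+2r)(z+\tfrac r2)(z+2+2s)(z+\tfrac s2).
\]
We have $\pi'(0)>0$, and $|\pi(z)|>\pi(0)$ for all $z\ne0$ with
$\operatorname{Re}z\ge0$. This is (H1). The vector
$\lambda=\big(\frac1{1+r},\frac2r,-\frac1{1+s},-\frac2s\big)$ satisfies
$\lambda J=0$, $\lambda\nu>0$ and $\lambda\,\partial_yP=-2$, which is (H3).

Corollary~\ref{cor:lift} now proves (a). It also proves (b) for $w=0$, since the
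steady state is stable just before the bifurcation and unique by
Section~\ref{sec:upper}.

\subsection{Networks with one rebinding reaction}\label{sec:one}
We begin with computations for \eqref{eq:I} that are also needed for $w=2$. On
its critical curve, $U=a+\gamma\alpha_2bf$, $V=d+\gamma\beta_1ce$, and
\begin{equation}\label{eq:crit}
\begin{gathered}
b(\alpha_1e+\alpha_2f)=c(\beta_1e+\beta_2f)=1,\qquad a+b+c+d-e-f=2\tau,\\
y=a+b-e-\tau,\qquad g=e-f+\gamma(\alpha_2bf-\beta_1ce)-\chi .
\end{gathered}
\end{equation}
At $\eps=0$ the equations for $b,c$ do not involve $U,V$. Hence the eigenvalues
of $J$ are $-r/\gamma$, $-s/\gamma$, and those of its $(b,c)$-block $M$.

\runin{The region $e,f>0$.}
Here $a=d=0$ and
\begin{equation}\label{eq:M}
M=-\diag(r,s)\begin{bmatrix}\alpha_1e+\alpha_2f+\alpha_1b&\alpha_2b\\
\beta_1c&\beta_1e+\beta_2f+\beta_2c\end{bmatrix}.
\end{equation}
Let $\Delta$ be the determinant of the last matrix. On the critical curve with
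$b,c>0$ the trace of $M$ is negative. So $J$ is Hurwitz if and only if
$\Delta>0$, a condition that does not involve $r$ or $s$.

\runin{The region $e,d>0$.}
Here $a=f=0$. Assume $\alpha_1>0$. On the critical curve $b=1/(\alpha_1e)$ and
$c=1/(\beta_1e)$. The matrix $M$ is triangular with diagonal entries
$-r\alpha_1(e+b)$ and $-s\beta_1e$, so $J$ is Hurwitz. Moreover $y=b-e-\tau$
decreases with $e$, while $g=e-\gamma-\chi$ increases. Thus the point with
$e=\gamma+\chi$ satisfies Lemma~\ref{lem:hyp} with $g'<0$, provided that it lies
in the region, that is,
\begin{equation}\label{eq:outer}
e=\gamma+\chi>0,\qquad d=2\tau+e-\frac1{\alpha_1e}-\frac1{\beta_1e}>0 .
\end{equation}

\runin{Proof of (b) for $w=1$.}
Network \eqref{eq:ERK} is symmetric under the exchange $E\leftrightarrow F$,
$S_{00}\leftrightarrow S_{11}$, $S_{01}\leftrightarrow S_{10}$. So we may assume
that $\kon>0$ and $\lon=0$. Choose
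\[
(\alpha_1,\alpha_2,\beta_1,\beta_2)=(\tfrac14,\tfrac14,\tfrac13,0),\qquad
\gamma=8,\qquad \chi=-4,\qquad \tau_0=0 .
\]
Condition \eqref{eq:outer} holds with $e=4$ and $d=9/4$. This gives a first
stable steady state, with $(b,c)=(1,\frac34)$.

In the region $e,f>0$, equations \eqref{eq:crit} read
\[
b(e+f)=4,\quad ce=3,\quad b+c=e+f,\quad y=b-e,\quad g=e-f+2bf-4 .
\]
The point $(e,f,b,c)=(1,3,1,3)$ is a zero of $g$ on this curve, and there
$\Delta=\frac5{12}-\frac14>0$. Differentiating along the curve with respect to
$e$ gives
\[
c_e=-3,\quad f_e=-\tfrac{17}5,\quad b_e=\tfrac35,\quad y_e=-\tfrac25,\quad
g_e=\tfrac65 .
\]
So $g'=-3$, and we get a second stable steady state.

By Corollary~\ref{cor:lift}, some class contains two stable positive steady
states. By \eqref{eq:deg} they are not the only steady states. By
Section~\ref{sec:upper} there is exactly one more, and it is not stable.

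\subsection{Networks with two rebinding reactions}\label{sec:two}
Choose
\begin{equation}\label{eq:choice}
(\alpha_1,\alpha_2,\beta_1,\beta_2)=(\tfrac18,\tfrac38,\tfrac38,\tfrac18),\qquad
\gamma=\tfrac52,\qquad \chi=0,\qquad \tau_0=1 .
\end{equation}
In the region $e,f>0$, equations \eqref{eq:crit} give
\[
b=\frac8{\sigma(2-\omega)},\qquad c=\frac8{\sigma(2+\omega)},\qquad
b+c=\sigma+2\tau .
\]
It follows that $b-c=\omega(b+c)/2$ and $bf-ce=-8\omega/(4-\omega^2)$.
Therefore
\begin{equation}\label{eq:curve}
\sigma(\sigma+2\tau)=\frac{32}{4-\omega^2},\qquad
y=\frac{\omega(2\tau-\sigma)}4,\qquad
g=\omega\sigma\Big(1-\frac{15}{64}(\sigma+2\tau)\Big).
\end{equation}
For $\tau=1$ we use the following five zeros of $g$, which have distinct
coordinates $(b,c)$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Case} & \textbf{Position} & \textbf{Outcome}\\ \hline
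1 & $e=\frac52,\ d=\frac7{30},\ a=f=0$, and its mirror image & two stable steady states\\ \hline
2 & $\sigma=\frac{34}{15},\ \omega=\pm\sqrt{47/68}$ & two saddles\\ \hline
3 & $e=f=1,\ b=c=2$ & supercritical Hopf bifurcation\\ \hline
\end{tabular}
\end{center}

\runin{Case 1.}
Condition \eqref{eq:outer} holds with $e=\frac52$ and
$d=2+\frac52-\frac{16}5-\frac{16}{15}=\frac7{30}$. With the choice
\eqref{eq:choice}, system \eqref{eq:I} is invariant under
$(b,U,y,r)\leftrightarrow(c,V,-y,s)$. Since $r$ and $s$ are arbitrary, the
mirror image, which has $f=\frac52$ and $a=\frac7{30}$, also satisfies
Lemma~\ref{lem:hyp} with $g'<0$.

\runin{Case 2.}
These points solve the first equation of \eqref{eq:curve} and have
$\sigma+2=\frac{64}{15}$, so $g=0$. At both,
$bc=2(\sigma+2)/\sigma=\frac{64}{17}<4$. Using $e+3f=8/b$ and $3e+f=8/c$ in
\eqref{eq:M}, we get
\[
64\Delta=\Big(\frac8b+b\Big)\Big(\frac8c+c\Big)-9bc
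=\frac{8(8+b^2+c^2-b^2c^2)}{bc}\ \ge\ \frac{8(4-bc)(2+bc)}{bc}>0 .
\]
So $J$ is Hurwitz. The first equation of \eqref{eq:curve} gives
$\omega\sigma_\omega>0$, whence
\[
y_\omega=\tfrac14(2-\sigma-\omega\sigma_\omega)<0,\qquad
g_\omega=-\tfrac{15}{64}\,\sigma\,\omega\sigma_\omega<0 .
\]
Lemma~\ref{lem:hyp} applies with $g'>0$.

\runin{Case 3.}
This is the point $\omega=0$, $\sigma=2$. For $\tau=1+\mu$, \eqref{eq:curve}
gives $\sigma=2-\frac23\mu+\frac13\omega^2+O((|\mu|+\omega^2)^2)$. Hence (H2)
holds with $K_1=\frac23$, $K_2=\frac1{12}$ and $K_3=\frac18$. By \eqref{eq:M},
\[
M=-\frac34\begin{bmatrix}r&r\\ s&s\end{bmatrix},
\]
whose eigenvalues are $0$ and $-\frac34(r+s)$. This gives (H1). The first two
entries of $\nu$ are $(1,-1)$, and those of $\partial_yP$ are
$(-\frac r2,\frac s2)$. So $\lambda=(\frac1r,-\frac1s,0,0)$ satisfies
$\lambda J=0$, $\lambda\nu=\frac1r+\frac1s$ and $\lambda\,\partial_yP=-1$, which
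is (H3).

\smallskip
Apply Corollary~\ref{cor:lift} to these five points. We obtain fixed rate
constants and enzyme totals for which, as $\St$ increases, the central steady
state undergoes a supercritical Hopf bifurcation while two stable steady states
and two saddles persist. This is (c). Just before the bifurcation there are five
positive steady states, three of them stable, and Section~\ref{sec:upper} shows
that there are no others. This is (b) for $w=2$, and the proof of
Theorem~\ref{thm:main} is complete. \qed

\begin{example}
Consider the full network with $p_k=p_\ell=0.99$ and
$\rho_A=\rho_C=\rho_D=\rho_H=1$. Then $r=s=\frac1{99}$, and \eqref{eq:choice}
corresponds to
\begin{gather*}
\kcat=\lcat=\eps,\quad \koff=\loff=\tfrac{\eps}{99},\quad
\kon=\lon=\tfrac1{792},\quad m_2=n_1=\tfrac1{132},\quad
k_1=\ell_1=\tfrac2\delta,\\
k_2=k_3=\ell_2=\ell_3=\tfrac2{495},\quad m_1=m_3=n_2=n_3=\tfrac1\delta,\quad
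\Et=\Ft=\tfrac1\eps+\tfrac{495}2 .
\end{gather*}
For small $\eps$, and then small $\delta$, there is a value of $\St$ close to
$2/\eps+497$ at which the system passes from three stable steady states to two
stable steady states and a stable oscillation. Our argument does not quantify
how small $\eps$ and $\delta$ must be, and we make no claim that such parameters
are physiological.
\end{example}

\section{Proof of Theorem~\ref{thm:red}}\label{sec:proof}

We use the following form of Fenichel's theorem \cite{Fen}. Consider a smooth
system
\begin{equation}\label{eq:fen}
\dot z=Z(z,\xi,\tau,\delta),\qquad \delta\dot\xi=\Xi(z,\xi,\tau,\delta).
\end{equation}
Let $\Omega$ be a closed ball in $(z,\tau)$-space. Suppose that near $\Omega$
the equation $\Xi(z,\xi,\tau,0)=0$ has a smooth solution $\xi_0(z,\tau)$, at
which $D_\xi\Xi$ is Hurwitz. Then for every finite $k$ and small $\delta>0$,
there is a locally invariant graph $\xi=\xi_\delta(z,\tau)$ over $\Omega$, and
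$\xi_\delta\to\xi_0$ in $C^k$ as $\delta\to0$. The vector field on this graph
therefore converges in $C^k$ to the \emph{reduced field}
$Z(z,\xi_0(z,\tau),\tau,0)$.

The proof has three steps:
\begin{itemize}
\item Step 1: Put Family I in the form \eqref{eq:fen} and identify the reduced
field with \eqref{eq:I}.
\item Step 2: Do the same for Family II and \eqref{eq:II}.
\item Step 3: Transfer the steady states and bifurcations, and check positivity.
\end{itemize}
We work on the whole affine space defined by the totals, and take $z=(x,y)$. The
ball $\Omega$ is centred at the given steady state and parameter value, and lies
in the domain of the limit system.

In both families we write $H=\delta\hat H$ and $C=\delta\hat C$. By
\eqref{eq:common},
\begin{equation}\label{eq:HC}
\delta\dot{\hat H}=v_H-\hat H=(1+\rho_H)(r\alpha_2bf-\hat H),\qquad
\delta\dot{\hat C}=v_C-\hat C=(1+\rho_C)(s\beta_1ce-\hat C).
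\end{equation}
Where these expressions vanish, we have
\begin{equation}\label{eq:HC0}
v_H=\hat H=r\alpha_2bf,\qquad v_C=\hat C=s\beta_1ce .
\end{equation}

\medskip\noindent
\textbf{Step 1. Family I.}
Define
\[
U=A+a-\gamma/r,\qquad V=D+d-\gamma/s,\qquad \xi_1=ae/\delta,\qquad \xi_2=df/\delta,
\]
and take $\xi=(\hat H,\hat C,\xi_1,\xi_2)$. By \eqref{eq:y} and \eqref{eq:ydot},
\[
a-e=\tau+y-b-\delta(\hat H-\hat C),\qquad d-f=\tau-y-c+\delta(\hat H-\hat C).
\]
On $\Omega$, both differences are bounded away from $0$ when $\xi$ is bounded
and $\delta$ is small. We work on the branch $a+e>0$, $d+f>0$, so that
\[
a+e=\sqrt{(a-e)^2+4\delta\xi_1},\qquad d+f=\sqrt{(d-f)^2+4\delta\xi_2}.
\]
Thus $a,e,d,f$ are smooth functions of $(z,\xi,\tau,\delta)$, and at $\delta=0$
they reduce to \eqref{eq:plus}. The remaining concentrations are
\[
A=U-a+\gamma/r,\quad D=V-d+\gamma/s,\quad
B=1/\eps-\Phi-\delta\hat C,\quad G=1/\eps-\Psi-\delta\hat H,
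\]
where $\Phi=U+e-a-\chi$ and $\Psi=V+f-d$. For $\delta>0$, the variables
$(z,\xi)$ are therefore local coordinates on the affine space.

Now $v_A=(1+\rho_A)\xi_1-k_2A$, and \eqref{eq:ODE} gives
\[
\delta\dot\xi_1=e\dot a+a\dot e
=-(a+e)v_A+e(\eps G+\hat H)+a(\eps B+\hat C-v_B-v_C).
\]
The equation for $\xi_2$ is symmetric. Together with \eqref{eq:HC}, these define
a smooth map $\Xi$. At $\delta=0$ it is affine in $\xi$, and its matrix is lower
triangular with diagonal entries
\[
-(1+\rho_H),\quad -(1+\rho_C),\quad -(1+\rho_A)|\tau+y-b|,\quad
-(1+\rho_D)|\tau-y-c| .
\]
All are negative on $\Omega$, so the hypotheses of Fenichel's theorem hold. The
equations for $z$ are
\begin{align*}
\dot b&=r\eps B-r\alpha_1be-v_H,& \dot U&=\eps G+\hat H-(r/\gamma)A,&
\dot y&=\eps(G-B),\\
\dot c&=s\eps G-s\beta_2cf-v_C,& \dot V&=\eps B+\hat C-(s/\gamma)D .
\end{align*}
At $\delta=0$ they do not involve $\xi_1,\xi_2$. Substituting \eqref{eq:HC0},
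$\eps B=1-\eps\Phi$ and $\eps G=1-\eps\Psi$ yields \eqref{eq:I}.

\medskip\noindent
\textbf{Step 2. Family II.}
Write also $A=\delta\hat A$ and $D=\delta\hat D$, and take
$\xi=(\hat H,\hat C,\hat A,\hat D)$. Then
\begin{align*}
a&=\tau+y+e-b-\delta(\hat H-\hat C),& B&=1/\eps-e-\delta(\hat A+\hat C),\\
d&=\tau-y+f-c+\delta(\hat H-\hat C),& G&=1/\eps-f-\delta(\hat D+\hat H),
\end{align*}
so $(z,\xi)$ are coordinates on the affine space. The fast equations are
\eqref{eq:HC} and
\begin{align*}
\delta\dot{\hat A}&=v_A-\hat A=(1+\rho_A)\big((1+r)ae-\hat A\big),\\
\delta\dot{\hat D}&=v_D-\hat D=(1+\rho_D)\big((1+s)df-\hat D\big).
\end{align*}
At $\delta=0$, the matrix $D_\xi\Xi$ is diagonal with negative entries. On the
zero set of $\Xi$ we have \eqref{eq:HC0}, $v_A=(1+r)ae$ and $v_D=(1+s)df$. The
equations for $e$ and $b$ are
\[
\dot e=(1+r)\eps B-v_A-\kon be-(v_C-\hat C),\qquad
\dot b=r\eps B-\kon be-v_H,
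\]
those for $f$ and $c$ are symmetric, and $\dot y=\eps(G-B)$. As
$\kon,\lon\in\{0,\delta\}$, the reduced field is \eqref{eq:II}.

For the reduced ERK network, omit $\hat H$ and $\hat C$. The terms $v_H$ and
$v_C$ in $\dot b$ and $\dot c$ are then $rbf/2$ and $sce/2$ from the outset, and
the term $v_C-\hat C$ and its symmetric counterpart are absent. The reduced
field is again \eqref{eq:II}.

\medskip\noindent
\textbf{Step 3. Transfer and positivity.}
Take $k=5$ in Fenichel's theorem. Hyperbolic steady states and supercritical
Hopf bifurcations of the limit system persist on the invariant graph, and
converge to the given ones. At a steady state on the graph, the normal
eigenvalues are of the form $\delta^{-1}(\zeta+o(1))$, with $\zeta$ an
eigenvalue of $D_\xi\Xi$. They have negative real part. This proves (i) and
(ii), apart from positivity.

By \eqref{eq:param}, it is enough to show that $e,f,B>0$ at the steady states
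obtained. For Family II this follows from feasibility and convergence. For
Family I, we have $\Phi=\Psi$ at the limit steady state. So $\eps B$ and
$\eps G$ both converge to $1-\eps\Phi>0$. The equations $\dot A=\dot a=0$ give
\[
\xi_1=\kappa_Aae=k_3A=\eps G+\hat H .
\]
The right-hand side converges to $1-\eps\Phi+r\alpha_2bf$, which is positive
because $b>0$ and $f\ge0$ in the limit. Hence $ae>0$ for small $\delta$. Since
$a+e>0$, we get $e>0$, and the same argument with $\xi_2$ gives $f>0$. Finally,
the periodic orbits born at a positive Hopf point are positive as long as they
are small. \qed

\end{document}
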